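\documentclass[10pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\ADS}{\mathrm{ADS}}
\newcommand{\NmS}[1]{N\mu\mbox{-}S_{\kappa,#1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bb}{\mathfrak{b}}

\newtheorem{Th}{\bf THEOREM}[section]
\newtheorem{Lem}[Th]{\bf LEMMA}
\newtheorem{Pro}[Th]{\bf PROPOSITION}
\newtheorem{fact}[Th]{\bf FACT}
\newtheorem{Obs}[Th]{\bf OBSERVATION}
\theoremstyle{definition}\newtheorem{Def}[Th]{\bf DEFINITION}
\theoremstyle{remark}\newtheorem{Rmk}[Th]{\bf REMARK}

\title{$\mu$-CLUBS OF $P_\kappa(\lambda)$ : A SHORTCUT TO PARADISE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\mu<\kappa<\lambda$ be infinite cardinals, with $\mu$ and $\kappa$ regular. Matet proved that in an $L$-like universe, if $u(\kappa,\lambda)$ is regular and $\cf(\lambda)\neq\mu$, then the $\mu$-club filter on $P_\kappa(\lambda)$ is isomorphic to that on $P_\kappa(u(\kappa,\lambda))$, and its dual ideal has a tower of length $\bb_{u(\kappa,\lambda)}$. We give a short, elementary proof. Its main step is a single argument for the tower form of the Gitik--Shelah nonsaturation theorem, which works at successor and limit cardinals alike. We also obtain, in ZFC, a tower of length $\bb_{\lambda^+}$ whenever $\cf(\lambda)\in\kappa\setminus\{\mu\}$.
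\end{abstract}

\section{Introduction}

\subsection{The destination}

Throughout, $\mu<\kappa<\lambda$ are infinite cardinals, and $\mu$ and $\kappa$ are regular. We write $u(\kappa,\lambda)$ for the cofinality of $(P_\kappa(\lambda),\subseteq)$, and $\NmS{\lambda}$ for the ideal dual to the $\mu$-club filter on $P_\kappa(\lambda)$. Ideals, isomorphisms and towers are reviewed in Section 2.

The main result of \cite{Heaven} is stated under the assumption that there is no inner model with large cardinals. As specified in Section 1.6 of that paper, this stands for the following two principles.

\begin{Def}
{\it Shelah's Strong Hypothesis} (SSH) is the statement that $\pp(\sigma)=\sigma^+$ for all singular cardinals $\sigma$.

For a singular cardinal $\sigma$, $\ADS_\sigma(\sigma^+)$ means that there are cofinal sets $z_\beta\subseteq\sigma$ of order type $\cf(\sigma)$, for $\beta<\sigma^+$, such that for every $e\subseteq\sigma^+$ of size at most $\sigma$, the sets $z_\beta$ with $\beta\in e$ can be made pairwise disjoint by removing a bounded part from each.
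\end{Def}

\begin{Th}\label{main}
{\rm (Matet \cite[Theorems 1.1 and 1.2]{Heaven})} Assume SSH, and $\ADS_\sigma(\sigma^+)$ for all singular $\sigma$. If $u(\kappa,\lambda)$ is regular and $\cf(\lambda)\neq\mu$, then:
\begin{enumerate}[\rm (i)]
\item $\NmS{\lambda}$ is isomorphic to $\NmS{u(\kappa,\lambda)}$.
\item There is an $(\NmS{\lambda},I_{\kappa,\lambda})$-tower of length $\bb_{u(\kappa,\lambda)}$. In particular, $\NmS{\lambda}$ is not $I_{\kappa,\lambda}$-$\bb_{u(\kappa,\lambda)}$-saturated.
\end{enumerate}
\end{Th}

SSH serves only to compute $u(\kappa,\lambda)$, by the following standard result of Shelah. Everything else that we need for Theorem \ref{main} is proved below.

\begin{fact}\label{ssh}
{\rm (\cite{SheCA}, \cite{She93}, see also \cite{LCCN})} Under SSH, $u(\kappa,\lambda)=\lambda$ if $\cf(\lambda)\geq\kappa$, and $u(\kappa,\lambda)=\lambda^+$ if $\cf(\lambda)<\kappa$.
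\end{fact}

\subsection{The long way round}

In \cite{Heaven}, the isomorphism comes from a pseudo-Kurepa family when $\cf(\lambda)<\mu$, and from a scale with many good points when $\mu<\cf(\lambda)<\kappa$. The companion paper \cite{Earth} carries this out in ZFC for many values of the parameters.

The difficult part is (ii). There a tower on the regular cardinal $u(\kappa,\lambda)$ is pulled back by the sup function, as in earlier work on the nonstationary ideal \cite{BM}. Two different theorems of \cite{Towers} supply the tower. One applies to successors of cardinals of cofinality other than $\mu$. The other is a version of the theorem of Gitik and Shelah \cite{GS}, and it is combined with a reflection theorem of Shelah \cite{She1008}, the case $\mu=\omega$ being treated apart. A result on game ideals then shows that the pullbacks are positive.

\subsection{Un raccourci}

For (i), one formula covers both cases, and it is read directly off the $\ADS$ sequence. It is modelled on the one in \cite[Proposition 3.45]{Heaven}.

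For (ii), Lemma \ref{key} replaces both tower theorems. Its ingredients go back to Gitik and Shelah \cite{GS}: close a ladder under taking cofinal subsets and dropping into clubs, then examine the first relevant point of an intersection of clubs. The trick of looking at the least element of such a closure above a given ordinal is familiar from work on pseudo-Prikry sequences (\cite{DS}, \cite{Gitik}, \cite{MS}). The passage from the lemma to a tower also follows \cite{GS} and \cite{Towers}.

We make two changes. Our sets are only asked to meet a club cofinally often, rather than to be eventually included in it. Moreover, they may use points of the stationary set itself, along with points of large cofinality. As a result, no strong club guessing sequence has to be built, no sequences have to be glued along an antichain, and neither successor cardinals nor $\mu=\omega$ need special treatment.

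To pull the tower back we construct a suitable stationary set directly, by Shelah's approachability argument (\cite{She93}, \cite{She1008}). This step uses only three simple properties of the sup function, which gives the following as a by-product.

\begin{Th}\label{zfc}
{\rm (ZFC)} If $\cf(\lambda)\in\kappa\setminus\{\mu\}$, then there is an $(\NmS{\lambda},I_{\kappa,\lambda})$-tower of length $\bb_{\lambda^+}$.
\end{Th}

In \cite[Proposition 1.20]{Heaven} this conclusion is reached under additional assumptions.

\subsection{Organization}

Section 2 fixes the terminology, and Section 3 constructs the isomorphism. Towers are built on a regular cardinal in Subsection 4.1 and moved to $P_\kappa(\lambda)$ in Subsection 4.2. Theorem \ref{main} is deduced in Subsection 4.3, and Theorem \ref{zfc} in Section 5.

\section{Ideals}

For an ideal $J$, we let $J^+$ be the collection of sets not in $J$, and $J^\ast$ the dual filter. Increasing sequences of sets are allowed to repeat terms.

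\begin{Def}
Let $\sigma\geq\kappa$ be a cardinal. $P_\kappa(\sigma)$ is the set of subsets of $\sigma$ of size less than $\kappa$, and $I_{\kappa,\sigma}$ is the ideal of its noncofinal subsets. A $\mu${\it -club} is a cofinal $\cD\subseteq P_\kappa(\sigma)$ that is closed under unions of increasing sequences of length $\mu$. The ideal $\NmS{\sigma}$ consists of the sets that miss some $\mu$-club.
\end{Def}

Using strictly increasing sequences gives the same notion, since an increasing $\mu$-sequence is either eventually constant or has a strictly increasing cofinal subsequence of length $\mu$.

\begin{Def}
Ideals $J$ and $K$ are {\it isomorphic} if there is a bijection $k$ from a set $W\in J^\ast$ onto a set in $K^\ast$ such that for all $A\subseteq W$, $A\in J^\ast$ if and only if $k[A]\in K^\ast$.

For ideals $J$ and $I$ on the same set, a $(J,I)${\it -tower of length} $\tau$ is a sequence $\langle A_\alpha:\alpha<\tau\rangle$ such that $A_\alpha\setminus A_\beta\in J^+$ and $A_\beta\setminus A_\alpha\in I$ for all $\alpha<\beta<\tau$. We call $J$ $I$-$\tau${\it -saturated} if there is no family of $\tau$ sets in $J^+$ whose pairwise intersections lie in $I$.
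\end{Def}

\begin{Rmk}\label{sat}
If $I\subseteq J$ and $\tau$ is an infinite cardinal, then the differences $A_\alpha\setminus A_{\alpha+1}$ of such a tower show that $J$ is not $I$-$\tau$-saturated.

An $(\NmS{\lambda},I_{\kappa,\lambda})$-tower is also a tower for the nonstationary ideal restricted to the set $E$ of all $a$ of uniform cofinality $\mu$. Here $a\in E$ means that for each cardinal $\sigma\leq\lambda$ with $\cf(\sigma)\geq\kappa$, $\sup(a\cap\sigma)$ has cofinality $\mu$ and is not in $a$. Indeed, $C\cap E$ is a $\mu$-club for every club $C\subseteq P_\kappa(\lambda)$. Closure is clear. For cofinality, take the union of an increasing sequence $\langle a_i:i<\mu\rangle$ in $C$, starting above a given set, with $\sup(a_i\cap\sigma)+1\in a_{i+1}$ for all such $\sigma$.
\end{Rmk}

\begin{Def}
Let $\theta$ be a regular uncountable cardinal. $NS_\theta$ and $I_\theta$ are the ideals of nonstationary and of bounded subsets of $\theta$, and $X\subseteq^\ast Y$ means that $X\setminus Y\in I_\theta$. For $X\subseteq\theta$, $\acc(X)$ is the set of nonzero $\delta<\theta$ with $\sup(X\cap\delta)=\delta$. For regular $\rho<\theta$, $E^\theta_\rho$ and $E^\theta_{>\rho}$ are the sets of ordinals below $\theta$ of cofinality $\rho$ and of cofinality greater than $\rho$. A set $S$ {\it reflects at} $\beta$ if $S\cap\beta$ is stationary in $\beta$. Finally, $\bb_\theta$ is the least size of a subset of ${}^\theta\theta$ that has no upper bound for eventual domination.
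\end{Def}

The next observation is well known.

\begin{Obs}\label{bound}
Given fewer than $\bb_\theta$ clubs of $\theta$, there is a club $D$ with $D\subseteq^\ast C$ for each of the given clubs $C$.
\end{Obs}

{\bf Proof.} Let $g$ eventually dominate each of the functions $\alpha\mapsto\min(C\setminus\alpha)$, and let $D$ be the set of limit ordinals closed under $g$. For each given $C$, every large enough member of $D$ is a limit point of $C$.
\hfill$\square$

\section{Isomorphisms}

We will use the following twice. If $\cf(\nu)\neq\mu$ for a limit ordinal $\nu$, then
\begin{equation}\label{bdd}
\mbox{every nondecreasing $\mu$-sequence of ordinals below $\nu$ is bounded in $\nu$.}
\end{equation}

\begin{Pro}\label{iso}
Suppose that $\cf(\lambda)\in\kappa\setminus\{\mu\}$ and $\ADS_\lambda(\lambda^+)$ holds. Then there is $\chi:P_\kappa(\lambda)\to P_\kappa(\lambda^+)$ such that:
\begin{enumerate}[\rm (a)]
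\item $a\subseteq b$ if and only if $\chi(a)\subseteq\chi(b)$.
\item The range of $\chi$ is cofinal.
\item $\chi(\bigcup_{i<\mu}a_i)=\bigcup_{i<\mu}\chi(a_i)$ for every increasing $\langle a_i:i<\mu\rangle$.
\end{enumerate}
Consequently, $\NmS{\lambda}$ and $\NmS{\lambda^+}$ are isomorphic.
\end{Pro}

{\bf Proof.} Let $\langle z_\beta:\beta<\lambda^+\rangle$ witness $\ADS_\lambda(\lambda^+)$, and put
\[
\chi(a)=a\cup\{\beta\in\lambda^+\setminus\lambda:\sup(a\cap z_\beta)=\lambda\}.
\]
If $\chi(a)\setminus\lambda$ had $\kappa$ elements, then $a$ would meet $\kappa$ pairwise disjoint tails of the corresponding sets $z_\beta$. So $\vert\chi(a)\vert<\kappa$.

Clause (a) holds because $\chi$ is monotone and $\chi(a)\cap\lambda=a$. For (b), any $x\in P_\kappa(\lambda^+)$ is included in $\chi(a)$, where $a=(x\cap\lambda)\cup\bigcup_{\beta\in x}z_\beta$. For (c), note that if each $a_i\cap z_\beta$ is bounded in $\lambda$, then so is their union, by (\ref{bdd}).

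By (a)--(c), $\chi$ is one-to-one and maps $\mu$-clubs onto $\mu$-clubs. In particular $\ran(\chi)$ is a $\mu$-club. Conversely, if $\cD\subseteq\ran(\chi)$ is a $\mu$-club, then $\chi^{-1}(\cD)$ is cofinal by (a), and closed under increasing $\mu$-unions by (c). Thus $A\subseteq P_\kappa(\lambda)$ includes a $\mu$-club if and only if $\chi[A]$ does.
\hfill$\square$

\section{Saturation}

\subsection{Towers on a regular cardinal}

In this subsection we fix regular cardinals $\rho$ and $\theta$ with $\mu<\rho<\theta$, and a stationary $S\subseteq E^\theta_\mu$ that reflects at every point of $E^\theta_{>\rho}$. (If $\theta=\rho^+$, there are no such points.)

\begin{Def}
For a sequence $x=\langle x_\delta:\delta\in S\rangle$ with $x_\delta\subseteq\delta$, and a club $C\subseteq\theta$, put
\[
G(x,C)=\{\delta\in S:\sup(x_\delta\cap C)=\delta\}.
\]
\end{Def}

Note that $C\subseteq^\ast D$ implies $G(x,C)\subseteq^\ast G(x,D)$.

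\begin{Lem}\label{key}
There is $x$ such that for every club $C$, there is a club $D$ for which $G(x,C)\setminus G(x,D)$ is stationary.
\end{Lem}

{\bf Proof.} Suppose not. Then to each $x$ we can assign a club $C(x)$ such that $G(x,C(x))\setminus G(x,D)$ is nonstationary for all clubs $D$.

Put $T=S\cup E^\theta_{>\rho}$. For $\delta\in S$, fix a cofinal $c_\delta\subseteq\delta$ of size $\mu$. Fix functions $g_\eta:\theta\to\theta$, for $\eta<\rho$, such that $\{g_\eta(\beta):\eta<\rho\}$ is a cofinal subset of $\beta$ whenever $\beta>0$ and $\cf(\beta)\leq\rho$ (this includes successor ordinals), and $g_\eta(\beta)=0$ for all other $\beta$. By recursion on $\xi<\rho$, define:
\begin{itemize}
\item $y^\xi_\delta$, the closure of $c_\delta$ under the functions $g_\eta$ and $\beta\mapsto\sup(C_\eta\cap\beta)$ for $\eta<\xi$;
\item $x^\xi_\delta=y^\xi_\delta\cap T$, and $x^\xi=\langle x^\xi_\delta:\delta\in S\rangle$;
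\item $C_\xi=C(x^\xi)$.
\end{itemize}
The sets $y^\xi_\delta$ are subsets of $\delta$ of size less than $\rho$, and they increase with $\xi$. Let $C=\bigcap_{\xi<\rho}C_\xi$.

Next choose a decreasing sequence of clubs $\langle D_\zeta:\zeta<\rho\rangle$ such that $D_0=\acc(S\cap C)$, $D_{\zeta+1}\subseteq\acc(D_\zeta)$, and
\begin{equation}\label{stab}
D_{\zeta+1}\cap G(x^\xi,C_\xi)\subseteq G(x^\xi,D_\zeta)\quad\mbox{for all }\xi<\rho.
\end{equation}
This is possible since at each step only $\rho$ nonstationary sets have to be avoided. Put $D=\bigcap_{\zeta<\rho}D_\zeta$ and $\delta=\min(S\cap D)$.

\medskip

{\bf Claim.} For every $\xi<\rho$, $x^\xi_\delta\cap C_\xi$ is bounded in $\delta$.

\medskip

{\bf Proof of the claim.} If some $\beta\in D\cap\delta$ had cofinality greater than $\rho$, then each $D_\zeta\cap\beta$, and hence $D\cap\beta$, would be a club of $\beta$. It would meet $S$ by reflection, against the minimality of $\delta$. So $D\cap T\cap\delta=\emptyset$, and in particular $x^\xi_\delta$ misses $D$. As $\vert x^\xi_\delta\vert<\rho$, it misses some $D_\zeta$. Then $\delta\notin G(x^\xi,D_\zeta)$, so $\delta\notin G(x^\xi,C_\xi)$ by (\ref{stab}). This proves the claim.

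\medskip

Since $\cf(\delta)=\mu<\rho$, there is a single $\gamma<\delta$ such that
\begin{equation}\label{gam}
x^\xi_\delta\cap C_\xi\subseteq\gamma\quad\mbox{for cofinally many }\xi<\rho.
\end{equation}
Since $\delta\in D_0$, we may take $\gamma\in S\cap C$. Let $y=\bigcup_{\xi<\rho}y^\xi_\delta$ and $\beta=\min(y\setminus\gamma)$.

We check that $\beta\in T\cap C$. This is clear if $\beta=\gamma$. Otherwise $\gamma<\beta$, and $y$ has no element in $[\gamma,\beta)$. As $y$ is closed under all the $g_\eta$, this forces $\cf(\beta)>\rho$, so $\beta\in T$. Furthermore, for each $\eta<\rho$, the ordinal $\sup(C_\eta\cap\beta)$ belongs to $y$ and is at least $\gamma$. So it equals $\beta$, and $\beta\in C_\eta$.

Thus $\beta\in x^\xi_\delta\cap C_\xi$ for all large enough $\xi<\rho$. Since $\beta\geq\gamma$, this contradicts (\ref{gam}).
\hfill$\square$

\begin{Pro}\label{tower}
There is an $(NS_\theta,I_\theta)$-tower of length $\bb_\theta$ consisting of subsets of $S$.
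\end{Pro}

{\bf Proof.} Take $x$ as in Lemma \ref{key}. For $\alpha<\bb_\theta$, recursively choose clubs $C_\alpha$ and $D_\alpha$ as follows. By Observation \ref{bound}, pick $C_\alpha$ with $C_\alpha\subseteq^\ast D_\eta$ for all $\eta<\alpha$. Then pick $D_\alpha$ with $G(x,C_\alpha)\setminus G(x,D_\alpha)$ stationary. Shrinking $D_\alpha$, we may assume that $D_\alpha\subseteq C_\alpha$. For $\alpha<\beta$ we have
\[
G(x,C_\beta)\subseteq^\ast G(x,D_\alpha)\subseteq G(x,C_\alpha),
\]
so $\langle G(x,C_\alpha):\alpha<\bb_\theta\rangle$ is a tower.
\hfill$\square$

\begin{Rmk}
With $\rho=\mu^+$ and $S=E^\theta_\mu$, this gives the theorem of Shelah and Gitik--Shelah (see \cite{GS}) that $NS_\theta\vert E^\theta_\mu$ is not $\theta^+$-saturated for any regular $\theta>\mu^+$.
\end{Rmk}

\subsection{Lifting towers to $P_\kappa(\lambda)$}

\begin{Def}
Let $\theta>\kappa$ be regular. A $\theta${\it -rank} is a function $\psi:P_\kappa(\lambda)\to\theta$ such that:
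\begin{itemize}
\item $a\subseteq b$ implies $\psi(a)\leq\psi(b)$;
\item the range of $\psi$ is unbounded in $\theta$;
\item $\psi(\bigcup_{i<\mu}a_i)=\sup_{i<\mu}\psi(a_i)$ for every increasing $\langle a_i:i<\mu\rangle$.
\end{itemize}
\end{Def}

We need Shelah's basic club guessing theorem. Its usual proof is short enough to recall.

\begin{fact}\label{guess}
{\rm (\cite{SheCA}, see also \cite{AM})} Let $\rho>\mu^+$ be regular. There are cofinal sets $c_\alpha\subseteq\alpha$ of order type $\mu$, for $\alpha\in E^\rho_\mu$, such that every club of $\rho$ includes some $c_\alpha$.
\end{fact}

{\bf Proof.} Start with any cofinal sets $b_\alpha\subseteq\alpha$ of order type $\mu$. For a club $E$ and $\alpha\in E^\rho_\mu\cap\acc(E)$, the set $b^E_\alpha=\{\sup(E\cap\eta):\eta\in b_\alpha\}\setminus\{0\}$ is included in $E$, cofinal in $\alpha$, and of order type $\mu$. If the statement fails, there are decreasing clubs $E_\xi$, for $\xi<\mu^+$, such that $E_{\xi+1}$ includes none of the sets $b^{E_\xi}_\alpha$. Take $\alpha\in E^\rho_\mu\cap\acc(\bigcap_\xi E_\xi)$. For each of the $\mu$ many $\eta\in b_\alpha$, $\sup(E_\xi\cap\eta)$ is nonincreasing in $\xi$, hence eventually constant. So for some $\xi$, $b^{E_\xi}_\alpha=b^{E_{\xi+1}}_\alpha\subseteq E_{\xi+1}$, a contradiction.
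\hfill$\square$

\begin{Lem}\label{lift}
Let $\psi$ be a $\theta$-rank. There are a regular $\rho$ with $\mu<\rho<\theta$ and a set $S\subseteq E^\theta_\mu$ such that:
\begin{enumerate}[\rm (a)]
\item $S$ is stationary and reflects at every point of $E^\theta_{>\rho}$.
\item For every $\mu$-club $\cD\subseteq P_\kappa(\lambda)$, $S\setminus\psi[\cD]$ is nonstationary.
\end{enumerate}
\end{Lem}

{\bf Proof.} {\it Case when $\theta=\kappa^+$.} Take $\rho=\kappa$ and $S=E^\theta_\mu$, so that (a) is trivial. Given $\cD$, choose by recursion on $\gamma<\theta$ an increasing sequence $\langle a^\gamma_i:i<\kappa\rangle$ in $\cD$ such that $\psi(a^\gamma_0)\geq\gamma$, and each of the at most $\kappa$ sets chosen at earlier stages is included in some $a^\gamma_i$. The set of $\delta$ such that $\psi(a^\gamma_i)<\delta$ for all $\gamma<\delta$ and $i<\kappa$ includes a club.

Let $\delta\in S$ be in this set, and let $\langle\gamma_k:k<\mu\rangle$ be strictly increasing and cofinal in $\delta$. Since $\kappa$ is regular, we can successively pick $i_k<\kappa$ so that $\langle a^{\gamma_k}_{i_k}:k<\mu\rangle$ is increasing. The union of this sequence lies in $\cD$, and $\psi$ sends it to $\delta$.

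\medskip

{\it Case when $\theta>\kappa^+$.} Take $\rho=\kappa^+$, and let $\langle c_\alpha:\alpha\in E^\rho_\mu\rangle$ be as in Fact \ref{guess}. For $\varepsilon\in E^\theta_\rho$, fix a strictly increasing, continuous, cofinal $e_\varepsilon:\rho\to\varepsilon$. For $\gamma\leq\theta$, put
\[
\cP_\gamma=\{e_\varepsilon[c_\alpha\cap k]:\varepsilon\in E^\theta_\rho\cap\gamma,\ \alpha\in E^\rho_\mu,\ k<\alpha\}.
\]
These families increase continuously with $\gamma$, their members have order type less than $\mu$, and $\vert\cP_\gamma\vert<\theta$ for $\gamma<\theta$. Let $S$ be the set of $\delta<\theta$ having a cofinal subset $c$ of order type $\mu$ such that $c\cap\eta\in\cP_\delta$ for all $\eta\in c$.

\medskip

(a) Let $\beta\leq\theta$ have cofinality greater than $\rho$, and let $E$ be a club of $\beta$. We show that $E$ meets $S$. Build a strictly increasing, continuous $d:\rho\to E$ such that for all $k<\rho$ and $\alpha\in E^\rho_\mu$,
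\[
d[c_\alpha\cap k]\in\cP_\beta\quad\mbox{implies}\quad d[c_\alpha\cap k]\in\cP_{d(k+1)}.
\]
This can be done because each step involves at most $\rho$ sets and $\cf(\beta)>\rho$. Let $\varepsilon=\sup\ran(d)$, so that $\varepsilon\in E^\theta_\rho\cap\beta$. The functions $d$ and $e_\varepsilon$ agree on a club of $\rho$, hence on some $c_\alpha$. For $k\in c_\alpha$, the set $d[c_\alpha\cap k]=e_\varepsilon[c_\alpha\cap k]$ lies in $\cP_\beta$, and therefore in $\cP_{d(k+1)}\subseteq\cP_{d(\alpha)}$. So $d[c_\alpha]$ witnesses that $d(\alpha)\in S\cap E$.

\medskip

(b) Given $\cD$, define $F(s)\in\cD$ for all $s\subseteq\theta$ of order type less than $\mu$, by recursion on the order type, so that $\psi(F(s))\geq\sup s$ and $F(s\cap\eta)\subseteq F(s)$ for all $\eta\in s$. The set of $\delta$ such that $\psi(F(s))<\delta$ for all $s\in\cP_\delta$ includes a club. Let $\delta$ be in this set, and let $c$ witness that $\delta\in S$. Then $\langle F(c\cap\eta):\eta\in c\rangle$ is an increasing $\mu$-sequence in $\cD$, and
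\[
\sup(c\cap\eta)\leq\psi(F(c\cap\eta))<\delta\quad\mbox{for all }\eta\in c.
\]
So its union lies in $\cD$, and $\psi$ sends it to $\delta$.
\hfill$\square$

\begin{Pro}\label{rank}
If there is a $\theta$-rank, then there is an $(\NmS{\lambda},I_{\kappa,\lambda})$-tower of length $\bb_\theta$.
\end{Pro}

{\bf Proof.} Let $\psi$ be a $\theta$-rank, and take $\rho$ and $S$ as in Lemma \ref{lift}. By Proposition \ref{tower}, there is an $(NS_\theta,I_\theta)$-tower $\langle B_\alpha:\alpha<\bb_\theta\rangle$ of subsets of $S$. By Lemma \ref{lift} (b), the preimage under $\psi$ of a stationary subset of $S$ meets every $\mu$-club. The preimage of a bounded set is noncofinal, since $\psi$ is monotone with unbounded range. Hence $\langle\psi^{-1}(B_\alpha):\alpha<\bb_\theta\rangle$ is as required.
\hfill$\square$

\subsection{Summary}

{\bf Proof of Theorem \ref{main}.} If $\cf(\lambda)\geq\kappa$, then $u(\kappa,\lambda)=\lambda$ by Fact \ref{ssh}. So (i) is trivial, $\lambda$ is regular, and $a\mapsto\sup a$ is a $\lambda$-rank.

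If $\cf(\lambda)<\kappa$, then $u(\kappa,\lambda)=\lambda^+$. Proposition \ref{iso} gives (i), and its clauses (a)--(c) show that $a\mapsto\sup\chi(a)$ is a $\lambda^+$-rank.

In both cases, (ii) follows from Proposition \ref{rank} and Remark \ref{sat}.
\hfill$\square$

\section{Back on earth}

Proposition \ref{rank} is a theorem of ZFC, so for regular $\lambda$ no special hypothesis is needed, as was known \cite[Proposition 1.19]{Heaven}. For singular $\lambda$, a rank can be obtained from a scale instead of an $\ADS$ sequence. The function below is the familiar one attached to a scale (see \cite{FM} and \cite[Proposition 5.14]{Heaven}).

\begin{fact}\label{scale}
{\rm (\cite[Chapter II, Theorem 1.5]{SheCA})} If $\lambda$ is singular, there are a strictly increasing sequence $\langle\lambda_n:n<\cf(\lambda)\rangle$ of regular cardinals with supremum $\lambda$, and a sequence $\langle f_\alpha:\alpha<\lambda^+\rangle$ that is strictly increasing and cofinal in $\prod_n\lambda_n$ modulo the bounded subsets of $\cf(\lambda)$.
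\end{fact}

{\bf Proof of Theorem \ref{zfc}.} Take $\lambda_n$ and $f_\alpha$ as in Fact \ref{scale}. We may assume that $\lambda_0\geq\kappa$. For $a\in P_\kappa(\lambda)$, let $\psi(a)$ be the least $\alpha$ such that $\sup(a\cap\lambda_n)\leq f_\alpha(n)$ for all large $n$. Then $\psi$ is monotone. Since $\cf(\lambda)<\kappa$, each $\ran(f_\alpha)$ belongs to $P_\kappa(\lambda)$, and $\psi(\ran(f_\alpha))\geq\alpha$. So $\psi$ has unbounded range.

Now let $\langle a_i:i<\mu\rangle$ be increasing, and put $\alpha=\sup_i\psi(a_i)$. Let $n_i<\cf(\lambda)$ be least such that $\sup(a_i\cap\lambda_n)\leq f_\alpha(n)$ for all $n\geq n_i$. The sequence $\langle n_i:i<\mu\rangle$ is nondecreasing, so by (\ref{bdd}) it is bounded in $\cf(\lambda)$. It follows that $\psi(\bigcup_i a_i)=\alpha$. Thus $\psi$ is a $\lambda^+$-rank, and Proposition \ref{rank} applies.
\hfill$\square$

\begin{Rmk}
By Theorem \ref{zfc}, part (ii) of Theorem \ref{main} follows from SSH alone. We have nothing to add on the cases that Theorem \ref{main} leaves out, namely $\cf(\lambda)=\mu$ and $\kappa\leq\cf(\lambda)<\lambda$. Partial results on them are in \cite[Section 5]{Heaven}.
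\end{Rmk}

\end{document}
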